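\documentclass[amsmath,pre]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Complexity and magnetic order of the metastable states in the zero-temperature RFIM: the finite-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the metastable states of the nearest-neighbor random-field Ising model on $\Z^d$ in zero external field. A spin is stable unless the local field opposing it exceeds a threshold $k\ge0$. The case $k=0$ is the usual model, and $k>0$ is a short-range counterpart of the mean-field soft-spin model. We prove that the quenched complexity has a thermodynamic limit at low energy and determine its shape at the maximum. For $d\ge3$ and weak disorder, the typical low-energy states are almost fully magnetized, and the complexity is positive and constant over an interval of magnetizations. For $d\le2$ they are unmagnetized at every disorder strength. Order is also absent at strong disorder and, when $k$ is large enough, at high energy. This establishes in $d\ge3$ the ferromagnetic phase of metastable states suggested by mean-field theory and by simulations. The proofs rest on a bound on the avalanches triggered by a local change of the disorder.
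\end{abstract}

\maketitle

\section{Introduction}

A disordered magnet at low temperature does not reach its ground state in the course of an experiment. It stays in a local minimum of the energy until a change of the field makes some spins unstable, and it then moves to another minimum through an avalanche. Such metastable states are exponentially numerous, which calls for a statistical description. The basic quantity is the quenched complexity $\Sigma_Q(m,e)$, the logarithm per spin of the typical number of metastable states with magnetization $m$ and energy $e$. The associated ensemble, which gives the same weight to all metastable states of the same energy, is known in the granular context as the Edwards measure \cite{EO}.

The zero-temperature random-field Ising model (RFIM) is the standard setting for these questions \cite{S93}. Its complexity has been studied on random graphs, numerically, and by approximate methods in three dimensions \cite{DRT,PRT,RTP,RT}. Rosinberg and Munakata \cite{RM} computed $\Sigma_Q(m,e)$ in the mean-field limit of the soft-spin model of Ref.~\cite{DS}. They found that the disorder--energy plane splits into two phases in zero field, the typical metastable states being magnetized at low energy and low disorder, and they suggested that this remains true for short-range interactions. The evidence was a simulation of the three-dimensional RFIM by Barrat, Kurchan, Loreto and Sellitto \cite{BKLS}. A similar transition had been found for pure ferromagnets on random graphs \cite{LD,BS}. To our knowledge there has been no proof in finite dimension.

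The equilibrium problem is well understood. As predicted by Imry and Ma \cite{IM}, order survives weak disorder for $d\ge3$ \cite{Imbrie,BK} and is destroyed for $d\le2$ \cite{AW,DHP}. Ding and Zhuang \cite{DZ} found a short proof of the first statement, which has since been extended to other lattice systems \cite{CZLZ}. Lattice gases with hard-core constraints have also been treated recently \cite{ACHP,JKK}. These methods require the free energy to respond moderately to a local change of the disorder or of the boundary. In a lattice gas, a violated constraint is repaired by emptying a site. For metastable states the constraints themselves depend on the random fields, and repairing one of them may start an avalanche of any size. The free energy is therefore a discontinuous function of the fields, with no a priori bound on its jumps.

We remove this obstacle by showing that, at low energy, the energy dissipated in an avalanche pays for the entropy that it destroys. This allows us to construct $\Sigma_Q(m,e)$ on $\Z^d$, to prove that the ferromagnetic phase exists for $d\ge3$, and to show that it is absent at low energy for $d\le2$.

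The paper is organized as follows. Section II defines the model and derives the avalanche bound. Section III deals with the thermodynamic limit of the complexity. The magnetization of the typical states is studied in Sec.~IV. Section V collects the results and states what remains open.

\section{Model and relaxation avalanches}

We consider spins $\sigma_i=\pm1$ in a cube $\Lambda\subset\Z^d$ with $N=L^d$ sites and free boundary conditions. The Hamiltonian is
\begin{equation}
{\cal H}=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_ih_i\sigma_i ,
\end{equation}
where $J>0$ and the $h_i$, $i\in\Z^d$, are independent centered Gaussian variables with standard deviation $\Delta>0$. We write $M=\sum_i\sigma_i$. Given $k\ge0$, spin $i$ is \emph{stable} if
\begin{equation}\label{stab}
\lambda_i\equiv\sigma_i\Big(J\sum_{j\sim i}\sigma_j+h_i\Big)\ge-k ,
\end{equation}
and a configuration is \emph{metastable} if all its spins are stable. A flip of $\sigma_i$ changes the energy by $2\lambda_i$, so ground states are metastable.

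For $k=0$ these are the states sampled in Ref.~\cite{BKLS}. The threshold $k>0$ reproduces the effect of the soft spins of Ref.~\cite{RM}. In that model a metastable state in zero field has $s_i=\sigma_i+(Jm+h_i)/k$, with $\sigma_i={\rm sign}(s_i)$. Eliminating the $s_i$ for $N\to\infty$ leaves Ising spins with the infinite-range coupling $J'=kJ/(k-J)$ and the condition $\sigma_i(J'M/N+h_i)>-k$. This is the mean-field form of Eq.~(\ref{stab}). The values $k=3$, $J=1$ used there give $k>J'$, which corresponds here to $k>2dJ$.

For $\beta\ge0$ we define
\begin{equation}
W(\sigma)=e^{-\beta{\cal H}(\sigma)+G(\sigma)},\qquad Z=\sum_{\sigma\ {\rm metastable}}W(\sigma),\qquad F=\ln Z ,
\end{equation}
where $G$ is any nonrandom function that changes by at most $2$ when one spin is flipped. The main example is $G=gM$ with $|g|\le1$. The probability measure $W/Z$ on metastable states is denoted by $\mu_G$, and its averages by $\langle\cdot\rangle_G$. The Edwards measure is $\mu=\mu_0$. As in Ref.~\cite{RM}, $\beta$ is the parameter that selects the energy.

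The symbols $\Prob$ and $\E$ refer to the disorder, and ``w.h.p.'' means with probability tending to $1$ as $L\to\infty$. The positive constants $C$ and $c$ depend only on $d$ and may change from line to line. An \emph{animal} is a finite connected set of sites. At most $\alpha^s$ animals of size $s$ contain a given site, for some $\alpha=\alpha(d)\ge2$.

A site with $|h_i|<k-2dJ$ is always stable. A site with $|h_i|>k+2dJ$ is \emph{frozen}: it is stable if and only if $\sigma_i={\rm sign}(h_i)$. We call the other sites \emph{sensitive}. The flip of an unstable spin lowers the energy by at least $2\eta_i$, where $\eta_i=\max\{k,{\rm dist}(h_i,J\Z)\}$. We set $a=2\exp(3)$ and
\begin{equation}
w_i=a\,e^{-2\beta\eta_i}\,{\bf 1}\{i\ \mbox{sensitive}\},\qquad
\beta_0=\inf\{\beta\ge0:\ \E w_i\le1/(12\alpha^3)\} .
\end{equation}
The variable ${\rm dist}(h_i,J\Z)$ has a density bounded by $2/\Delta+2/J$. Hence $\E w_i\le a\min\{e^{-2\beta k},\beta^{-1}(1/\Delta+1/J)\}$ and
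\begin{equation}\label{beta0}
\beta_0\le\frac{C}{\max\{k,\min(\Delta,J)\}} .
\end{equation}
Moreover $\beta_0=0$ when sensitive sites are rare enough. This happens for $k>2dJ$ and small $\Delta$, for $\Delta\ge CJ$, and for $k\ge CJ$ whatever the value of $\Delta$. Except in Sec.~IV\,C, we assume from now on that $\beta>\beta_0$.

Consider any finite set of sites, with any subset of the nearest-neighbor bonds. We relax a configuration $\sigma$ by repeatedly flipping the first unstable spin in lexicographic order. The energy decreases at each step, so the process ends in a metastable state $\hat\sigma$. Let $D(\sigma)$ be the set of sites flipped at least once, and define
\begin{equation}
c_i=\ln\Big(1+a\sum_{\Gamma\ni i}\ \prod_{j\in\Gamma\setminus\{i\}}w_j\Big),
\end{equation}
where the sum runs over the animals of $\Z^d$. Note that $c_i$ depends neither on $h_i$ nor on the signs of the other fields. Our basic estimate is the following. \emph{For every set of sites $S$ and every metastable state $\tau$,}
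\begin{equation}\label{relax}
\sum_{\substack{\sigma\ {\rm stable\ outside}\ S\\ \hat\sigma=\tau}}e^{|D(\sigma)|}\,W(\sigma)\le W(\tau)\exp\Big(\sum_{i\in S}c_i\Big).
\end{equation}

To prove it, note that a site $j\in D\setminus S$ is stable at first and becomes unstable before its own first flip. It is therefore sensitive, and one of its neighbors has flipped earlier. Linking $j$ to such a neighbor partitions $D$ into animals, each containing exactly one site of $S$. Given $D$ and $\tau$, there are at most $2^{|D|}$ initial configurations, and each satisfies
\[
W(\sigma)\le W(\tau)\,e^{2|D|}\prod_{j\in D\setminus S}e^{-2\beta\eta_j}.
\]
The animal $\Gamma$ containing $i\in S$ thus contributes at most $a\prod_{j\in\Gamma\setminus\{i\}}w_j$. Summing independently, for each $i\in S$, over this animal or its absence gives Eq.~(\ref{relax}).

Now take two systems that differ only in the fields on $S$ and in bonds with both ends in $S$. A metastable state of one system is stable outside $S$ in the other, so we can compare them by summing Eq.~(\ref{relax}) over $\tau$. We need two cases. If a single field $h_i$ is replaced by $h_i'$, then
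\begin{equation}\label{single}
|F-F'|\le\beta|h_i-h_i'|+c_i .
\end{equation}
If $\Lambda$ is partitioned into regions $Q$, each taken with free boundary conditions, and $G=\sum_ig_i\sigma_i$ with $|g_i|\le1$, then
\begin{equation}\label{cut}
\Big|F_\Lambda-\sum_QF_Q\Big|\le\sum_{i\in S}(d\beta J+c_i),
\end{equation}
where $S$ is the set of endpoints of the bonds joining different regions.

It remains to control the $c_i$. For $s\ge1$, let $E_{i,s}$ be the event that $|h_i|>2s\Delta$, or that some animal $\Gamma\ni i$ of size $s+1$ has $\prod_{j\in\Gamma\setminus\{i\}}w_j>(2\alpha)^{-s}$. This event depends only on the moduli $|h_j|$ within distance $s$ of $i$. By Markov's inequality,
\[
\Prob(E_{i,s})\le e^{-2s^2}+\alpha^{s+1}(2\alpha\,\E w_i)^s\le e^{-2s^2}+6^{-s}\le e^{-s}.
\]
Let $s_i$ be the largest $s$ for which $E_{i,s}$ occurs, with $s_i=0$ if there is none. Animals with $s\le s_i$ contribute at most $\alpha^{s+1}a^s$ to the sum in $c_i$ for each $s$, and larger ones at most $\alpha2^{-s}$. Therefore
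\begin{equation}\label{si}
c_i\le C(1+s_i),\qquad |h_i|\le2\Delta(1+s_i).
\end{equation}
In particular $c_i$ has exponential tails. Equation (\ref{single}) and the Efron--Stein inequality \cite{BLM} then give, for every admissible $G$,
\begin{equation}\label{var}
{\rm Var}\,F\le C(1+\beta^2\Delta^2)N .
\end{equation}

We shall also need a bound that holds for all animals at once, in the spirit of the theory of greedy lattice animals \cite{CGGK}. \emph{For $K\ge K_0(d)$ and any site $x$,}
\begin{equation}\label{greedy}
\Prob\Big(\sum_{i\in\Gamma}(1+s_i)^2>K|\Gamma|\ \mbox{ for some animal }\Gamma\ni x\mbox{ with }|\Gamma|\ge n\Big)\le\pi(K,n),
\end{equation}
\emph{where $\pi$ depends only on $d,K,n$ and tends to $0$ when either $K$ or $n$ tends to infinity.}

The proof uses a simple count. For $T\ge\nu$, the number of sequences $z_1,\dots,z_\nu\in\Z^d$ with $z_0$ given and $\sum_j|z_j-z_{j-1}|_1\le T$ is at most
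\begin{equation}\label{count}
e^{\theta T}\Big(\sum_{z\in\Z^d}e^{-\theta|z|_1}\Big)^\nu\le(CT/\nu)^{d\nu},\qquad\theta=\nu/T .
\end{equation}
Let $s_*$ be the largest integer with $(1+s_*)^2+\sum_{s\ge1}(1+s)^2s^{-4}\le K$. If the event in Eq.~(\ref{greedy}) occurs, then for some $s>s_*$ more than $s^{-4}|\Gamma|$ sites of $\Gamma$ satisfy $E_{i,s}$. A maximal subset of these sites with mutual distances larger than $2s$ has $\nu\ge|\Gamma|/(Cs^{d+4})$ elements, and the corresponding events are independent. A walk of length at most $2|\Gamma|$ from $x$ visits all of $\Gamma$, so Eq.~(\ref{count}) applies to this subset with $T=Cs^{d+4}\nu$. We may therefore take
\[
\pi(K,n)=\sum_{s>s_*}\ \sum_{\nu\ge n/(Cs^{d+4})}\big(Cs^{d(d+4)}e^{-s}\big)^\nu .
\]
The double series converges once $s_*$ is large enough, and it has the two stated limits.

\section{Complexity}

\subsection{Generating function}

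Take $G=gM$. We tile $\Lambda$ with cubes of side $R$ and treat each leftover site as a separate region. The right-hand side of Eq.~(\ref{cut}) has mean at most $C(1+\beta J)N(1/R+R/L)$, and the free energies of the cubes are independent and identically distributed. With $p_R=R^{-d}\,\E F_{[1,R]^d}$, the law of large numbers gives
\[
\limsup_{L\to\infty}\E|F_\Lambda/N-p_R|\le C(1+\beta J)/R .
\]
Hence $(p_R)$ is a Cauchy sequence, and
\begin{equation}
p(\beta,g)=\lim_{L\to\infty}F_\Lambda/N
\end{equation}
exists in mean and is nonrandom. It is convex in $(\beta,g)$ and even in $g$. Since $0\le F+\beta\min{\cal H}\le N\ln2$ at $g=0$, the ground-state energy per spin is $e_0=-\lim_{\beta\to\infty}p(\beta,0)/\beta$, and $p(\beta,0)\ge-\beta e_0$.

For $\beta_1\ge\beta_0$, let $-e(\beta_1)$ be the limit of the slope of $p(\cdot,0)$ as $\beta\downarrow\beta_1$. By convexity, for each $e$ in the interval
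\begin{equation}\label{interval}
e_0<e<e(\beta_1)
\end{equation}
there is a $\beta>\beta_1$ at which $-e$ is a subgradient of $p(\cdot,0)$. We call such a $\beta$ \emph{conjugate} to $e$.

This interval is never empty. Consider a pair of adjacent sites whose $4d-2$ neighbors are frozen with positive fields, and whose own fields satisfy $J/4<h_i+(2d-1)J<J/2$. In any metastable state the pair can be set to $++$ or $--$ without affecting the stability of other spins. The state $++$ has the lowest energy, and $--$ lies above it by an amount between $J$ and $2J$. Each such pair is independent of the rest of the system under $\mu$ and contributes at least $(J/4)e^{-2\beta J}$ to $\langle{\cal H}\rangle-\min{\cal H}$. These pairs have a positive density, so $-\partial_\beta p(\beta,0)>e_0$ wherever the derivative exists.

\subsection{Complexity as a function of magnetization and energy}

Let ${\cal N}_\delta(m,e)$ be the number of metastable states with $|M/N-m|\le\delta$ and $|{\cal H}/N-e|\le\delta$. We say that the quenched complexity exists and equals $\Sigma_Q(m,e)$ if, for every $\epsilon>0$ and all small enough $\delta$, w.h.p.\ $|N^{-1}\ln{\cal N}_\delta-\Sigma_Q|\le\epsilon$. We now show that \emph{if $(-e,m)$ is a subgradient of $p$ at a point with $\beta>\beta_0$ and $|g|<1$, then the complexity exists and}
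\begin{equation}\label{legendre}
\Sigma_Q(m,e)=p(\beta,g)+\beta e-gm .
\end{equation}
The upper bound follows from ${\cal N}_\delta\le Z\exp[N(\beta e-gm+(\beta+1)\delta)]$. For the lower bound we glue together metastable states of small cubes and relax the result. This covers the points of phase coexistence as well.

The subgradient is a finite convex combination $\sum_u\theta_u(-e_u,m_u)$ of limits of gradients of $p$, taken at points tending to $(\beta,g)$ (Ref.~\cite{Rock}, Theorem 25.6). At a point where $p$ is differentiable, the exponential Chebyshev inequality shows that $\mu_{gM}$ concentrates on the energy and magnetization given by the gradient. Fix $\epsilon>0$, choose such points close enough to $(\beta,g)$, and then take $R\ge1/\epsilon$ large. For each $u$, the following holds in a cube of side $R$ with probability at least $1-\epsilon$: the metastable states whose magnetization and energy per spin are within $\epsilon$ of $(m_u,e_u)$ have total weight at least $\exp[R^d(p-\epsilon)]$. Here and below, $p$ and the weights are evaluated at $(\beta,g)$.

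Tile $\Lambda$ with these cubes and assign the type $u$ to a fraction $\theta_u$ of them. In each cube where the property holds, choose any of the corresponding states. In the other cubes and on the leftover sites, choose a ground state. This gives a family of configurations that are stable outside the set $S$ of Eq.~(\ref{cut}). We apply the ergodic theorem, and bound the exceptional regions with
\begin{equation}\label{CS}
\sum_{i\in D}|h_i|\le\Big(|D|\sum_{i\in\Lambda}h_i^2\Big)^{1/2}.
\end{equation}
There is then an $\epsilon'$, tending to $0$ with $\epsilon$, such that w.h.p.\ all members of the family have magnetization and energy within $\epsilon'$ of $(m,e)$, their total weight is at least $e^{N(p-\epsilon')}$, $\sum_{i\in S}c_i\le\epsilon'N$, and $Z\le e^{N(p+\epsilon')}$.

By Eq.~(\ref{relax}), the sum of $e^{|D|}W$ over the family is at most $e^{N(p+2\epsilon')}$. The members with $|D|>4\epsilon'N$ thus carry less than half of the weight. By Eq.~(\ref{relax}) again, the other members relax to a set of metastable states of total weight at least $\frac12e^{N(p-2\epsilon')}$. By Eq.~(\ref{CS}), these states have magnetization and energy within $O(\sqrt{\epsilon'})$ of $(m,e)$. Their number is therefore at least $\exp[N(p+\beta e-gm-O(\sqrt{\epsilon'}))]$, which proves Eq.~(\ref{legendre}).

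Since $p(\beta,g)\ge p(\beta,0)$, the vector $(-e,0)$ is a subgradient at $(\beta,0)$ whenever $\beta$ is conjugate to $e$. Throughout the interval (\ref{interval}) we thus have
\begin{equation}\label{positive}
\Sigma_Q(0,e)=p(\beta,0)+\beta e\ge\beta(e-e_0)>0 .
\end{equation}
The metastable states considered below are therefore exponentially numerous.

\section{Ferromagnetic and paramagnetic metastable states}

\subsection{Three and more dimensions}

\emph{Let $d\ge3$ and $\epsilon>0$. There is a $\delta=\delta(d,\epsilon)>0$ such that, for every $k\ge0$, every $\Delta\le\delta J$ and every $\beta>\beta_1\equiv\max\{\beta_0,1/(\delta J)\}$,}
\begin{equation}\label{order}
\E\,\mu\big(|M|\ge(1-\epsilon)N\big)\to1
\end{equation}
\emph{as $L\to\infty$ along the powers of $2$.}

We use the joint reversal of spins and fields introduced in Ref.~\cite{DZ} and the coarse-graining of Refs.~\cite{Chalker,FFS}. The Gaussian concentration used in Ref.~\cite{DZ} is not available here. We replace it by conditioning on the moduli $|h_i|$, which fixes the $c_i$, and using only the randomness of the signs.

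For $A\subset\Lambda$, let $\partial A$ be the set of bonds of $\Lambda$ with exactly one end in $A$. Let ${\cal A}_n(x)$ be the family of sets $A\ni x$ such that $|A|\le N/2$, $|\partial A|=n$, and both $A$ and $\Lambda\setminus A$ are connected. We say that $x$ is \emph{$n$-enclosed} if, for some $A\in{\cal A}_n(x)$, all bonds of $\partial A$ have $\sigma_i\sigma_j=-1$. Suppose $\sigma_x\ne\sigma_y$. Remove the cluster of equal spins containing $x$, and take the component of $y$ in what remains. This component and its complement are connected, and the smaller of the two encloses $x$ or $y$. \emph{All sites that are not enclosed therefore carry the same spin.}

We need two geometric facts. First, a subset of $v$ sites occupying at most half of a cube is joined to the rest of that cube by at least $v^{(d-1)/d}$ bonds \cite{BL}. Second, for $A\in{\cal A}_n(x)$ the set $\partial A$ is connected when bonds of a common plaquette are regarded as adjacent \cite{Timar}. The first fact gives $|A|\le n^{d/(d-1)}$, so $x$ is within distance $Cn$ of $\partial A$. By the second, $x$ and the endpoints of $\partial A$ lie in an animal $\Gamma_A$ of size at most $Cn$. In particular $|{\cal A}_n(x)|\le e^{Cn}$.

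Let $G$ be any function of the bond variables $\sigma_i\sigma_j$ that changes by at most $1/d$ when one of them changes. Denote by $\sigma^A$ and $h^A$ the spins and fields reversed in $A$. If all bonds of $\partial A$ are unsatisfied, the map $(\sigma,h)\to(\sigma^A,h^A)$ makes them satisfied and leaves all other terms $\sigma_i\sigma_j$ and $h_i\sigma_i$ unchanged. No $\lambda_i$ decreases, so \emph{metastable states are mapped to metastable states}. The energy decreases by $2Jn$ and $G$ changes by at most $n$. Hence
\begin{equation}\label{peierls}
\mu_G(\sigma_i\sigma_j=-1\mbox{ on }\partial A)\le\exp\big[-(2\beta J-1)n+F(h^A)-F(h)\big].
\end{equation}

We must show that $F(h^A)-F(h)\le\beta Jn$ for all $A\in{\cal A}_n(x)$, with large probability. Let $L=2^{l_0}$. For $0\le l\le l_0$, divide $\Lambda$ into dyadic cubes of side $r=2^l$, and let $A_l$ be the union of those in which $A$ has a strict majority. Then $A_0=A$ and $A_{l_0}=\emptyset$, so
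\begin{equation}\label{chain}
F(h^A)-F(h)=\sum_{l<l_0}X_l,\qquad X_l=F(h^{A_l})-F(h^{A_{l+1}}).
\end{equation}
The symmetric difference $B_l$ of $A_l$ and $A_{l+1}$ is a union of cubes of side $r$. The parent of such a cube, of side $2r$, contains at least $r^d/2$ sites of $A$ and at least $r^d/2$ sites of its complement. It thus contains at least $r^{d-1}/2$ bonds of $\partial A$, and there are at most $\nu=\lfloor2n/r^{d-1}\rfloor$ such parents. This has three consequences.

(i) $B_l$ is empty unless $r^{d-1}\le2n$.

(ii) The union of $\Gamma_A$ and of the parents is an animal of size at most $Crn$ containing $x$ and $B_l$. By adding sites we may assume that its size is at least $n$.

(iii) List the parents in the order in which a walk of length $2|\Gamma_A|$ from $x$ through $\Gamma_A$ meets them, repeating the last one if there are fewer than $\nu$. On the lattice of spacing $2r$, the total length of the steps is at most $T=Cn/r$. By Eq.~(\ref{count}), $B_l$ takes at most $\exp[C(l+1)nr^{1-d}]$ values as $A$ ranges over ${\cal A}_n(x)$. The pair $(A_l,A_{l+1})$ is determined by the $B_{l'}$ with $l'\ge l$, so the same bound holds for the number of pairs, with a larger $C$.

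Fix $K\ge K_0$ and $n_0\ge1$. Condition on moduli $|h_i|$ for which the event in Eq.~(\ref{greedy}), with $n=n_0$, does not occur. The signs remain independent and symmetric. By Eqs.~(\ref{single}) and (\ref{si}), reversing $h_i$ changes $F$ by at most
\[
b_i=2\beta|h_i|+c_i\le C(\beta\Delta+1)(1+s_i)\le C\delta\beta J(1+s_i).
\]
For $n\ge n_0$, property (ii) gives $\sum_{i\in B_l}b_i^2\le CK\delta^2(\beta J)^2rn$. Given the signs outside $B_l$, the variable $X_l$ has mean zero, and it changes by at most $2b_i$ when the sign at $i\in B_l$ is changed. The bounded-difference inequality \cite{BLM} bounds the probability of $X_l>t$ by $\exp(-t^2/2\sum_{i\in B_l}b_i^2)$. We take $t=\beta Jnr^{-1/4}/7$, whose sum over $l$ is less than $\beta Jn$. By (iii), the probability that $X_l>t$ for some $A\in{\cal A}_n(x)$ is at most
\begin{equation}
\exp\Big[C(l+1)nr^{1-d}-\frac{c\,nr^{-3/2}}{K\delta^2}\Big]\le\exp\Big[-\frac{c\,n^{1/4}}{K\delta^2}\Big]
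\end{equation}
when $K\delta^2$ is small. This step uses $d\ge3$, together with $r^2\le2n$ from (i). There are at most $2n$ relevant levels. Inserting the result in Eq.~(\ref{peierls}), we obtain
\begin{equation}\label{enclosed}
\E\,\mu_G(x\mbox{ is $n$-enclosed for some }n\ge n_0)\le\rho(n_0)\equiv\pi(K,n_0)+\sum_{n\ge n_0}\Big[2n\,e^{-cn^{1/4}/(K\delta^2)}+e^{(C-1/\delta)n}\Big],
\end{equation}
uniformly in $L$, $x$ and $G$. We choose $K$ large and then $\delta$ small, so that $\rho(1)\le\epsilon/8$. With this choice, $\rho(n_0)\to0$ as $n_0\to\infty$.

Equation (\ref{enclosed}) with $G=0$ already implies long-range order. The freedom in $G$ turns it into Eq.~(\ref{order}). Let $Y$ be the number of sites that are $n$-enclosed for some $n<n_0$. Each bond variable affects at most $Cn_0^d$ terms of $Y$, so $G=tY$ is allowed for $t=cn_0^{-d}$. By convexity,
\[
\E\ln\langle e^{tY}\rangle_0\le t\,\E\langle Y\rangle_{tY}\le t\epsilon N/8 .
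\]
The logarithm is a difference of two free energies. By Eq.~(\ref{var}) it is w.h.p.\ at most $t\epsilon N/4$, and then $\mu(Y>3\epsilon N/8)\le e^{-t\epsilon N/8}$. By Markov's inequality, the number of other enclosed sites exceeds $\epsilon N/8$ with averaged probability at most $8\rho(n_0)/\epsilon$. Outside these events, at most $\epsilon N/2$ sites are enclosed and $|M|\ge(1-\epsilon)N$. Letting $L\to\infty$ and then $n_0\to\infty$ proves Eq.~(\ref{order}).

This result fixes the shape of the complexity. Applying Eq.~(\ref{order}) to $\langle e^{gM}+e^{-gM}\rangle$, and using the evenness of $p$, gives
\begin{equation}
p(\beta,g)\ge p(\beta,0)+(1-\epsilon)|g|\qquad(\beta>\beta_1).
\end{equation}
If $\beta>\beta_1$ is conjugate to $e$, then $(-e,m)$ is a subgradient at $(\beta,0)$ for all $|m|\le1-\epsilon$. Equations (\ref{legendre}) and (\ref{positive}) yield
\begin{equation}\label{plateau}
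\Sigma_Q(m,e)=\Sigma_Q(0,e)>0\qquad\mbox{for }|m|\le1-\epsilon,\quad e_0<e<e(\beta_1).
\end{equation}
The two peaks of the mean-field complexity \cite{RM} are thus replaced by a plateau. The states inside the plateau are as numerous as the magnetized ones to leading exponential order, but by Eq.~(\ref{order}) they have vanishing weight in the Edwards measure.

\subsection{One and two dimensions}

\emph{For $d\le2$, every $k\ge0$, every $\Delta>0$ and every $\beta>\beta_0$, the function $p$ is differentiable in $g$ at $g=0$:}
\begin{equation}\label{round}
\partial_gp(\beta,0)=0 .
\end{equation}

As in Refs.~\cite{AW,DHP}, we compare the cost of a boundary with the fluctuations of the fields in the bulk. Here the fields must be varied without changing the set of metastable states. Write $F(h,g)$ for the free energy of $\Lambda$ at the given $\beta$, and suppose that the right derivative $m_*$ of $p$ at $g=0$ is positive. We first show that there is a constant $C_1$, independent of $L$, such that w.h.p.
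\begin{equation}\label{kink}
F(h,\pm\gamma)-F(h,0)\ge\tfrac12m_*N\gamma-C_1\sqrt N\qquad\mbox{for all }0\le\gamma\le\tfrac12 .
\end{equation}

Tile a much larger cube $\Lambda'$ with translates $Q$ of $\Lambda$, and apply the uniform bias $g=1/N$ in $\Lambda'$. Let $M_Q$ be the magnetization of $Q$. Let $\Xi_Q$ be the sum of $d\beta J+c_i$ over the endpoints of the bonds of $\Z^d$ leaving $Q$. Jensen's inequality and two applications of Eq.~(\ref{cut}) give
\[
\gamma\langle M_Q\rangle_{\Lambda'}\le\ln\langle e^{\gamma M_Q}\rangle_{\Lambda'}\le F_Q(\gamma)-F_Q(0)+2\Xi_Q+2 ,
\]
where the last term accounts for removing the bias $1/N$ in $Q$. Hence $\langle M_Q\rangle_{\Lambda'}/N\le U_Q$, with
\[
U_Q=\min\Big\{1,\ \inf_{0<\gamma\le1/2}\frac{F_Q(\gamma)-F_Q(0)+2\Xi_Q+2}{\gamma N}\Big\}\in[-1,1].
\]
All the $U_Q$ have the same distribution. By convexity, the mean magnetization per spin of $\Lambda'$ is asymptotically at least $[p(\beta,g)-p(\beta,0)]/g\ge m_*$, so $\E U_\Lambda\ge m_*$. On the other hand, fixing a small $\gamma$ in the infimum shows that w.h.p.\ $U_\Lambda\le m_*+\epsilon$, for every $\epsilon>0$. Together these bounds imply $U_\Lambda\to m_*$ in probability. Finally, w.h.p.\ $2\Xi_\Lambda+2\le C_1\sqrt N$. For $d=2$ this is the ergodic theorem along the sides of the square, and for $d=1$ the sum has four terms. This proves Eq.~(\ref{kink}) for the upper sign, and the symmetry $h\to-h$ gives the lower sign.

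The set of metastable states depends on $h_i$ only through its position relative to the points $nJ\pm k$, $|n|\le2d$. Choose a smooth, compactly supported function $\chi$ with values in $[0,1]$ that vanishes near these points and satisfies $\E[1-\chi(h_i)]<m_*/8$. Then w.h.p.\ $\sum_i[1-\chi(h_i)]\le m_*N/4$. For small $|t|$, the map $h_i\to h_i(t)=h_i+t\chi(h_i)$ is an increasing diffeomorphism that fixes these points, so it preserves the set of metastable states. The function $\psi(t)=F(h(t),0)$ therefore satisfies $|\psi'|\le\beta N$.

The density of $h_i(t)$ relative to that of $h_i$ is $1+O(t)$ uniformly, and it has mean $1$. Its second moment is thus $1+O(t^2)$. For $t=O(N^{-1/2})$ the relative density of all $N$ fields has a bounded second moment. By the Cauchy--Schwarz inequality, Eq.~(\ref{kink}) then holds w.h.p.\ for $h(t)$ as well.

Set $t_0=8C_1/(\beta m_*\sqrt N)$ and fix an integer $q>8/m_*$. Changing $t$ by $\pm t_0$ multiplies the weights by $\exp[\pm\beta t_0\sum_i\chi(h_i)\sigma_i]$. Hence w.h.p., for all $j=1,\dots,q$,
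\begin{equation}
\psi((j\pm1)t_0)\ge F(h(jt_0),\pm\beta t_0)-\tfrac14\beta t_0m_*N\ge\psi(jt_0)+\tfrac18\beta t_0m_*N .
\end{equation}
Each of the $q$ second differences of $\psi$ is thus at least $\beta t_0m_*N/4$. Their sum telescopes to a difference of two increments, which is at most $2\beta t_0N$. This gives $q\le8/m_*$, a contradiction, and Eq.~(\ref{round}) follows.

For any $\epsilon>0$ we can now choose $g>0$ with $p(\beta,g)-g\epsilon<p(\beta,0)$. The exponential Chebyshev inequality shows that w.h.p.\ $\mu(|M|>\epsilon N)$ is exponentially small in $N$. The same holds at a prescribed energy $e\in(e_0,e(\beta_0))$. Indeed, with $\beta$ conjugate to $e$, the number of states with $|M|>\epsilon N$ and $|{\cal H}/N-e|\le\delta$ is at most $\exp[N(p(\beta,g)-g\epsilon+\beta e+\beta\delta+o(1))]$. For small $\delta$, this is exponentially smaller than the number given by Eq.~(\ref{positive}).

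\subsection{High energy or strong disorder}

\emph{In any dimension there is a $\kappa=\kappa(d)>0$ such that}
\begin{equation}\label{para}
|\E\langle\sigma_x\sigma_y\rangle_0|\le Ce^{-c|x-y|},\qquad\mbox{\emph{and hence}}\quad\E\langle M^2\rangle_0\le CN,
\end{equation}
\emph{in each of the following cases: (a) $\Prob(i\mbox{ sensitive})\le\kappa$ and $0\le\beta J\le\kappa$; (b) $\Prob(i\mbox{ not frozen})\le\kappa$, with $\beta$ arbitrary.}

This follows from a two-replica argument of the disagreement-percolation type \cite{BM}. We may assume that $x$ and $y$ are far apart. Let $\Lambda_x$ and $\Lambda_y$ be the parts of $\Lambda$ within $\ell^\infty$-distance $n=\lfloor|x-y|_\infty/3\rfloor$ of $x$ and $y$. Take one replica in $\Lambda$ and an independent one in $\Lambda_x\cup\Lambda_y$, with the same fields.

In case (a), we introduce bond variables in each replica \cite{ES}. A closed bond has weight $1$ and an open bond has weight $(e^{2\beta J}-1){\bf 1}\{\sigma_i=\sigma_j\}$. Given the spins, bonds are open independently, with probability at most $2\beta J$. We call a bond active if it is open in either replica or touches a sensitive site. In case (b), we call a bond active if neither end is frozen. In both cases, averaging over the disorder, a given self-avoiding path of $n$ bonds is active with probability at most $(6\kappa)^{n/2}$, as one sees by keeping every second bond.

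Suppose that the active clusters of $x$ and $y$ do not reach distance $n$ from these sites, and exchange the two replicas on these clusters. This involution preserves the joint weight and the constraints. In case (a), the bonds leaving the clusters are closed, and only sensitive sites have a constraint that involves their neighbors. In case (b), each bond leaving the clusters has a frozen end, whose spin is the same in both replicas. Therefore
\[
\E\big|\langle\sigma_x\sigma_y\rangle_\Lambda-\langle\sigma_x\rangle_{\Lambda_x}\langle\sigma_y\rangle_{\Lambda_y}\big|\le4(2d)^n(6\kappa)^{n/2}.
\]
The two factors in the product are independent and have mean zero by symmetry. Equation (\ref{para}) follows for small $\kappa$.

\section{Summary and conclusions}

We have analyzed the metastable states of the nearest-neighbor RFIM in zero field, for any stability threshold $k\ge0$. The following statements have been proved.

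1) At low energy the quenched complexity has a thermodynamic limit, given by Eq.~(\ref{legendre}). Its maximum over $m$ is strictly positive at all energies in the interval $(e_0,e(\beta_0))$.

2) For $d\ge3$ and weak disorder, the typical low-energy metastable states are magnetized, Eq.~(\ref{order}), and the complexity has a plateau in $m$, Eq.~(\ref{plateau}). For $k=0$ and $d=3$ this proves, at weak disorder and low energy, the behavior observed in Ref.~\cite{BKLS} and expected in Ref.~\cite{RM}.

3) For $d\le2$, the typical low-energy states are unmagnetized at every disorder strength. When $k\ge CJ$ this holds for all $\beta>0$. The ferromagnetic phase of the low-energy states thus has lower critical dimension $2$, a feature that mean-field theory cannot detect.

4) In any dimension, there is no order at strong disorder, whatever the value of $\beta$. For $k>2dJ$ and weak disorder, there is also no order at small $\beta J$. In $d\ge3$ there is thus a transition as a function of disorder for every $k$, and a transition as a function of energy for $k>2dJ$, which is the analog of the regime illustrated in Ref.~\cite{RM}.

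Several questions remain open. We have not located the transition line or determined its order. For $k=0$, Eq.~(\ref{beta0}) gives the ordered phase only for $\beta\ge C/\Delta$, because a spin with equal numbers of up and down neighbors dissipates only an energy of order $\Delta$ when it flips. The limit $\Delta\to0$ at fixed $\beta$, and the high-energy states at weak disorder, are therefore not covered for $k=0$. For $k>0$ the bound on $\beta_0$ is uniform in $\Delta$. Finally, placing the soft spins themselves on the lattice would produce effective couplings with exponential tails. That model would require an extension of Eq.~(\ref{relax}) to avalanches that are not connected.

\end{document}
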